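\documentclass[12pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator\CSP{CSP}
\DeclareMathOperator\QCSP{QCSP}
\DeclareMathOperator\Pol{Pol}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\title{A short proof that polynomially generated powers reduce the Quantified CSP to the CSP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhuk proved that the Quantified CSP over a constraint language whose polymorphisms have the Polynomially Generated Powers (PGP) property reduces to the CSP with constants, and he classified the complexity of all such problems. The earlier proofs of the reduction rest on a separate theorem, which says that the PGP property implies switchability. We give a short proof directly from the definition of the PGP property. A union bound produces one polymorphism that stays surjective when any one argument is suitably fixed, and this polymorphism removes the switches from the play of the Universal Player one at a time. The switchability theorem follows as a by-product.
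\end{abstract}

\section{Introduction}

Throughout, $A=\{1,\dots,s\}$ and $\Gamma$ is a finite set of relations on $A$. A \emph{conjunctive formula} over $\Gamma$ is a conjunction of relations from $\Gamma$ applied to variables. The problem $\CSP(\Gamma)$ asks whether such a formula has a solution. The problem $\QCSP(\Gamma)$ asks whether a sentence
\begin{equation}\label{instance}
\Psi=\exists y_1\forall x_1\dots\exists y_n\forall x_n\;\Phi(x_1,\dots,x_n;y_1,\dots,y_n)
\end{equation}
with conjunctive $\Phi$ is true. Any other quantifier prefix takes this form after dummy variables are inserted. We write $\Gamma^*$ for $\Gamma$ together with all the relations $x=a$, where $a\in A$.

Let $\Pol(\Gamma)$ be the set of \emph{polymorphisms} of $\Gamma$, that is, the operations on $A$ that preserve all its relations. Operations act on tuples coordinatewise. Tuples $g_1,\dots,g_N$ \emph{generate} $A^m$ if every tuple of $A^m$ equals $f(g_1,\dots,g_N)$ for some $f\in\Pol(\Gamma)$. The \emph{PGP property} means that $A^m$ is generated by a number of tuples bounded by a polynomial in $m$. A \emph{switch} of a tuple $w$ is a position $j>1$ with $w_j\ne w_{j-1}$. We call $\Pol(\Gamma)$ \emph{$r$-switchable} if, for every $m$, the tuples with at most $r$ switches generate $A^m$. The same definitions apply to the term operations of any finite algebra.

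The connection between these notions and the QCSP was found by Chen \cite{ChenPGP}, who reduced $\QCSP(\Gamma)$ to the CSP for languages with constants under a game-theoretic form of switchability. Carvalho, Madelaine and Martin \cite{CMM} showed that Chen's form agrees with the one above (see also \cite{CMMZ}). The step from the PGP property to switchability is the following gap theorem of Zhuk.

\begin{thm}[\cite{ZhukGap}]\label{Gap}
For every finite algebra on $A$, either it is $r$-switchable for some $r$, or the least number of tuples generating $A^m$ grows exponentially with $m$.
\end{thm}

Later Zhuk \cite{ZhukPGP} shortened the reduction, stated it for languages without constants, and deduced a full classification in the PGP case. His argument starts from Theorem~\ref{Gap}, which is itself proved by a series of identifications of variables in invariant relations and a count of permutations. It then rewrites $\Psi$ as a $\Pi_2$-sentence of exponential size, compares that sentence with a family of sentences having few universal quantifiers, and normalizes the family by three more transformations. We do not know of a proof of the reduction that avoids Theorem~\ref{Gap}. For languages without the PGP property see \cite{Monsters,ZhukPi2}.

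The proof given here needs none of these steps. Its mechanism is visible in the smallest case.

\medskip
\textbf{Example.} Let the domain be $\{0,1\}$, and let $\vee$ be a polymorphism. Cut a play $w$ of the Universal Player into maximal constant blocks. Split each entry $a$ as $0\vee a$ in the first two blocks, and as $a\vee 0$ afterwards:
\[
\begin{array}{r|cc|c|c|cc|c}
w            &1&1&0&1&0&0&1\\ \hline
\lambda_1(w) &0&0&0&1&0&0&1\\
\lambda_2(w) &1&1&0&0&0&0&0
\end{array}
\]
Neither row has a new switch. The first row has lost the switch between blocks 1 and 2, and the second has lost the one between blocks 3 and 4. Moreover, both rows can be written down while $w$ is being played. So the Existential Player can answer $w$ by applying $\vee$ to her answers to two plays with fewer switches.

\medskip
The example uses only that $\vee$ remains surjective when either argument is fixed to $0$. We show that the PGP property always supplies an operation of this kind.

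\section{Main Results}

We reprove the four main theorems of \cite{ZhukPGP} (Theorems 5--8 there), with no assumption about constants.

\begin{thm}\label{ToCSP}
If $\Pol(\Gamma)$ has the PGP property, then there is a polynomial-time reduction from $\QCSP(\Gamma)$ to $\CSP(\Gamma^*)$.
\end{thm}

\begin{thm}\label{ToPiTwo}
If $\Pol(\Gamma)$ has the PGP property, then $\QCSP(\Gamma)$ is polynomially equivalent to its restriction to $\Pi_2$-sentences with at most $|A|$ universal variables.
\end{thm}

Let $D$ be the set of all functions $A^s\to A$, and let $\gamma_a\in D$ be the $a$-th projection. The language $\widehat\Gamma$ on $D$ consists of the relations of $\Gamma$, interpreted pointwise, and the unary relations $x=\gamma_a$ for $a\in A$. In the notation of \cite{ZhukPGP} it is $\Gamma^{|A|^{|A|}}\cup\{\gamma_1^{|A|},\dots,\gamma_{|A|}^{|A|}\}$. A \emph{WNU} is an operation $h$ of arity at least $2$ that satisfies $h(y,x,\dots,x)=h(x,y,x,\dots,x)=\dots=h(x,\dots,x,y)$.

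\begin{thm}\label{ToPower}
If $\Pol(\Gamma)$ has the PGP property, then $\QCSP(\Gamma)$ and $\CSP(\widehat\Gamma)$ are polynomially equivalent.
\end{thm}

\begin{thm}\label{Classification}
Let $\Pol(\Gamma)$ have the PGP property. Then $\QCSP(\Gamma)$ is in P when $\widehat\Gamma$ has a WNU polymorphism, and is NP-complete when it has none.
\end{thm}

The only result used without proof is the CSP dichotomy, and it serves only to pass from Theorem~\ref{ToPower} to Theorem~\ref{Classification}.

Several ingredients come from earlier work. Lemma~\ref{Compose} is Chen's reactive composition \cite[Theorem 7.6]{ChenPGP}, and treating the values of Skolem functions as CSP variables is also his idea \cite{ChenColl,ChenPGP}. The use of $|A|$ universal variables in place of constants, and the passage to $\widehat\Gamma$, follow \cite{ZhukPGP}. Idempotent operations with the property in Lemma~\ref{Polymorphism} are called \emph{generalised Hubie-pols} in \cite{MartinZhuk}. When all the fixed values coincide, they were shown to give a reduction to the CSP in \cite{ChenColl} (see also \cite{CMM}), and that argument is the closest relative of our induction. What we believe to be new is that the PGP property yields such an operation by a union bound (Lemma~\ref{Polymorphism}), and that every such operation removes switches during the game (Lemma~\ref{Remove}).

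Section~\ref{SecReduction} states the reduction and derives Theorems \ref{ToCSP}--\ref{Classification} from it. Section~\ref{SecTransformations} contains three short lemmas, and Section~\ref{SecProof} combines them to prove the reduction. Section~\ref{SecSwitchable}, on which nothing else depends, recovers the remaining theorem of \cite{ZhukPGP}.

\section{Main Reduction}\label{SecReduction}

Fix $\Psi$ as in (\ref{instance}), and let $S_r$ be the set of tuples in $A^n$ with at most $r$ switches. Take a variable $z_a$ for each $a\in A$, and a variable $y_j^{w_1\dots w_{j-1}}$ for each $j\le n$ and each prefix $w_1\dots w_{j-1}$ of a tuple $w\in S_r$. Put
\[
\Theta_r=\bigwedge_{w\in S_r}\Phi\bigl(z_{w_1},\dots,z_{w_n};\;y_1,y_2^{w_1},\dots,y_n^{w_1\dots w_{n-1}}\bigr).
\]
Each tuple of $S_r$ arises from a constant tuple by overwriting a suffix with a constant $r$ times. Hence $|S_r|\le s(sn)^r$, and for fixed $r$ the formula $\Theta_r$ can be built in polynomial time.

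\begin{thm}\label{Reduction}
Let $\Pol(\Gamma)$ have the PGP property. There is a number $r$, depending only on $\Gamma$, such that for every instance $\Psi$ the following are equivalent:
\begin{enumerate}
\item[(1)] $\Psi$ is true;
\item[(2)] $\forall z_1\dots\forall z_s\exists\bar y\;\Theta_r$ is true, where $\bar y$ lists all the $y$-variables;
\item[(3)] $\Theta_r\wedge(z_1=1)\wedge\dots\wedge(z_s=s)$ has a solution.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorems \ref{ToCSP} and \ref{ToPiTwo}]
The formula in (3) is an instance of $\CSP(\Gamma^*)$. The sentence in (2) is a $\Pi_2$-sentence over $\Gamma$ with $|A|$ universal variables, and such sentences are in turn instances of $\QCSP(\Gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ToPower}]
A sentence $\forall z_1\dots\forall z_s\exists\bar y\;\Omega$ is true exactly when the variables $\bar y$ can be chosen as functions of $z_1,\dots,z_s$ so that $\Omega$ always holds. This says that $\Omega$, read over $D$, has a solution with $z_a=\gamma_a$ for all $a$. Applied to (2), this observation reduces $\QCSP(\Gamma)$ to $\CSP(\widehat\Gamma)$.

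Conversely, in an instance of $\CSP(\widehat\Gamma)$ replace every variable that has a constraint $x=\gamma_a$ by a new variable $z_a$, delete these constraints, and apply the same observation. This is possible unless some variable is required to equal two different projections. Such an instance has no solution, and we send it to the false sentence $\forall\bar x\,R(\bar x)$, where $R\in\Gamma$ is not full.\footnote{If all relations of $\Gamma$ are full, then $\QCSP(\Gamma)$ has no false instances and both problems are trivially in P. In this one case the equivalence has to be read in the Turing sense, here as in \cite{ZhukPGP}.}
\end{proof}

\begin{proof}[Proof of Theorem \ref{Classification}]
By the dichotomy theorem of Bulatov \cite{Bulatov} and Zhuk \cite{ZhukCSP}, the CSP over a finite language on a finite set is in P if the language has a WNU polymorphism, and is NP-complete otherwise. Apply this to $\widehat\Gamma$ and use Theorem~\ref{ToPower}.
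\end{proof}

\section{Transformations}\label{SecTransformations}

\subsection{From a generating set to one polymorphism}

\begin{lem}\label{Polymorphism}
Suppose that, for some $m$, the set $A^m$ is generated by $N$ tuples, where $Ns<e^{m/s^2}$. Then there are an $N$-ary $f\in\Pol(\Gamma)$ and $c_1,\dots,c_N\in A$ with the following property: for all $i\le N$ and $a\in A$ there is a tuple $\sigma_i(a)\in A^N$ such that
\[
\sigma_i(a)_i=c_i\qquad\text{and}\qquad f(\sigma_i(a))=a.
\]
\end{lem}

\begin{proof}
Let $g_1,\dots,g_N$ be the generators. Let $c_i$ be a most frequent entry of $g_i$, and let $P_i$ be the set of positions where it occurs, so that $|P_i|\ge m/s$. Choose $v\in A^m$ uniformly at random. For given $i$ and $a$, the probability that $v$ avoids $a$ on $P_i$ is $(1-1/s)^{|P_i|}\le e^{-m/s^2}$. There are only $Ns$ pairs $(i,a)$, so some $v$ takes every value on every $P_i$. Write $v=f(g_1,\dots,g_N)$ with $f\in\Pol(\Gamma)$. Given $i$ and $a$, pick $p\in P_i$ with $v_p=a$ and put $\sigma_i(a)=((g_1)_p,\dots,(g_N)_p)$.
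\end{proof}

\subsection{Removing a switch}

Let $f$ be an $N$-ary operation. Maps $\lambda_1,\dots,\lambda_N\colon A^n\to A^n$ form an \emph{$f$-splitting} if each entry $\lambda_i(w)_j$ depends only on $w_1,\dots,w_j$, and
\[
f(\lambda_1(w),\dots,\lambda_N(w))=w\qquad\text{for all }w\in A^n.
\]

\begin{lem}\label{Remove}
Let $f$ be as in Lemma~\ref{Polymorphism}. For every $n$ there is an $f$-splitting such that each $\lambda_i(w)$ has at most as many switches as $w$, and strictly fewer if $w$ has more than $2N-2$ switches.
\end{lem}

\begin{proof}
Cut $w$ into maximal constant blocks and number them from the left. For $i=1,\dots,N$, replace each entry $a$ in blocks $2i-1$ and $2i$ by the column $\sigma_i(a)$. In any later blocks use $\sigma_N(a)$. Let $\lambda_1(w),\dots,\lambda_N(w)$ be the rows of the resulting matrix. Its $j$-th column is determined by $w_1,\dots,w_j$, and $f$ sends that column to $w_j$. So we have an $f$-splitting.

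Every row is constant on each block of $w$, hence has no new switch. If $w$ has more than $2N-2$ switches, then blocks $2i-1$ and $2i$ exist for every $i\le N$. Row $i$ equals $c_i$ on both of them, so it loses the switch between them.
\end{proof}

\subsection{Composing strategies}

A \emph{strategy} is a map $\tau\colon A^n\to A^n$ such that $\tau(w)_j$ depends only on $w_1,\dots,w_{j-1}$. It \emph{wins on} $w$ if $\Phi(w;\tau(w))$ holds. Thus a strategy is a list of Skolem functions, and $\Psi$ is true if and only if some strategy wins on all of $A^n$.

\begin{lem}\label{Compose}
Let $f\in\Pol(\Gamma)$, let $\lambda_1,\dots,\lambda_N$ be an $f$-splitting, and let $\tau_1,\dots,\tau_N$ be strategies. Then
\[
\tau'(w)=f\bigl(\tau_1(\lambda_1(w)),\dots,\tau_N(\lambda_N(w))\bigr)
\]
is a strategy, and it wins on $w$ whenever $\tau_i$ wins on $\lambda_i(w)$ for every $i$.
\end{lem}

\begin{proof}
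The entry $\tau_i(\lambda_i(w))_j$ is determined by the first $j-1$ entries of $\lambda_i(w)$, hence by $w_1,\dots,w_{j-1}$. So $\tau'$ is a strategy. The operation $f$ preserves each constraint of $\Phi$. Therefore, if the $N$ assignments $(\lambda_i(w);\tau_i(\lambda_i(w)))$ satisfy $\Phi$, so does their image under $f$, which is $(w;\tau'(w))$.
\end{proof}

\section{Proof of Theorem \ref{Reduction}}\label{SecProof}

\begin{proof}
By the PGP property, the hypothesis of Lemma~\ref{Polymorphism} holds for all large $m$. Fix $N$ and $f$ given by that lemma, and put $r=2N-2$.

$(1)\Rightarrow(2)$. Let $\tau$ win on all of $A^n$. Given values $b_1,\dots,b_s$ of $z_1,\dots,z_s$, assign $\tau(b_{w_1},\dots,b_{w_n})_j$ to $y_j^{w_1\dots w_{j-1}}$. This value depends only on $w_1,\dots,w_{j-1}$, and it satisfies every conjunct of $\Theta_r$.

$(2)\Rightarrow(3)$. Take $z_a=a$.

$(3)\Rightarrow(1)$. Let $\tau(w)_j$ be the value of $y_j^{w_1\dots w_{j-1}}$ in a solution, or $1$ if there is no such variable. This strategy wins on every tuple of $S_r$.

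Now suppose that some strategy $\tau$ wins on $S_k$, where $k\ge r$. The maps $\lambda_i$ of Lemma~\ref{Remove} send $S_{k+1}$ into $S_k$. Hence Lemma~\ref{Compose}, with $\tau_1=\dots=\tau_N=\tau$, gives a strategy that wins on $S_{k+1}$. Since $S_k=A^n$ for $k\ge n-1$, induction shows that $\Psi$ is true.
\end{proof}

\textbf{Remark.} Lemmas \ref{Polymorphism} and \ref{Remove} hold, with the same proofs, for the term operations of any algebra on $A$. If the hypothesis of Lemma~\ref{Polymorphism} is met, then every tuple with more than $2N-2$ switches is generated by tuples with fewer switches, so the algebra is $(2N-2)$-switchable. Otherwise $A^m$ needs at least $e^{m/s^2}/s$ generators for every $m$. This proves Theorem~\ref{Gap}, although with a smaller base of the exponent than in \cite{ZhukGap}.

\section{The Reduction for a Given Number of Switches}\label{SecSwitchable}

In \cite{ZhukPGP} the main results are derived from an intermediate statement, Theorem~9 there. We did not need it, but it also follows from Lemma~\ref{Compose}, with the same value of $r$. The use of a tuple of length $n|A|$ below is taken from \cite{CMM}.

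A \emph{gap} of a set $J\subseteq\{1,\dots,n\}$ is a maximal interval of its complement. To obtain $\Psi_J$ from $\Psi$, for each gap $G$ replace all $x_j$ with $j\in G$ by one new variable $u_G$, drop their quantifiers, and put $\forall u_G$ at the front. Up to unused variables, $\Psi_{\{n_1,\dots,n_k\}}$ is the sentence $\omega_{n_1,\dots,n_k}(\Psi)$ of \cite{ZhukPGP}.

\begin{thm}
Let $\Pol(\Gamma)$ be $r$-switchable. Then $\Psi$ is true if and only if $\Psi_J$ is true for all $J$ with $|J|\le r$.
\end{thm}

\begin{proof}
A strategy that wins on all of $A^n$ also witnesses every $\Psi_J$.

For the converse, order the pairs $(j,a)\in\{1,\dots,n\}\times A$ lexicographically, and let $v$ be the tuple with $v(j,a)=a$. Write $v=f(g_1,\dots,g_N)$, where $f\in\Pol(\Gamma)$ and each $g_i$ has at most $r$ switches. Then $\lambda_i(w)_j=g_i(j,w_j)$ defines an $f$-splitting.

Fix $i$, and let $J$ be the set of all $j$ such that some $(j,a)$ is a switch of $g_i$. Then $|J|\le r$, and for each gap $G$ the tuple $g_i$ takes a single value $b_G$ on $G\times A$. Putting $u_G=b_G$ in the true sentence $\Psi_J$, we get a strategy $\tau_i$ that wins on every tuple equal to $b_G$ on each gap $G$. Every $\lambda_i(w)$ is such a tuple. By Lemma~\ref{Compose}, $\Psi$ is true.
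\end{proof}

\end{document}
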